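\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Representations and the characteristic algebra]{Representations, parallel copies, and the abelianized characteristic algebra}
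\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use higher rank representations of the Chekanov--Eliashberg differential graded algebra to disprove Ng's conjecture that the abelianized characteristic algebra of a Legendrian knot with maximal Thurston--Bennequin number is determined by its smooth knot type. A single knot type can contain arbitrarily many such Legendrian knots whose ungraded augmentation varieties have pairwise different numbers of irreducible components. The same knots are distinguished by their representations of each finite rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The Chekanov--Eliashberg differential graded algebra (DGA) $(\A_\Lambda,\partial)$ of a Legendrian knot $\Lambda\subset\R^3$ \cite{Che,Eli} can distinguish knots which share a smooth type, a Thurston--Bennequin number $\tb$, and a rotation number. Chekanov's original argument depends on the grading. When the grading is discarded, many of the invariants extracted from the DGA turn out to be topological. We refer to \cite{EN} for a survey.

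Ng \cite{Ng} made a general conjecture in this direction. The \emph{characteristic algebra} of $\Lambda$ is the quotient of the DGA, with coefficients in $\F_2$, by the two-sided ideal generated by the image of $\partial$. Its abelianization is the coordinate ring of the scheme of ungraded augmentations. This ring is a Legendrian invariant up to a notion of equivalence, about which we only need to know that equivalent rings become isomorphic after adjoining finitely many polynomial variables to each.

\begin{conj}[{Ng \cite[\S3]{Ng}}]\label{conj:ng}
Up to equivalence, the ungraded abelianized characteristic algebra of a Legendrian knot with maximal Thurston--Bennequin number depends only on the smooth knot type.
\end{conj}

Considerable evidence has accumulated for this conjecture. The existence of an ungraded augmentation is equivalent to the existence of a normal ruling \cite{Fu,FI,Sa}, and Rutherford \cite{Ru} showed that this is decided by $\tb$ and the Kauffman polynomial. Henry and Rutherford \cite{HR} showed that the same data determine the normalized number of augmentations over every finite field. In higher rank, Ng and Rutherford \cite{NR} proved that the existence of an ungraded $2$-dimensional representation depends only on $\tb$ and the smooth type, and Murray and Rutherford \cite{MR} expressed the normalized number of ungraded representations of any rank in terms of colored Kauffman polynomials.

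The closest result in the other direction is due to Sivek \cite{S2}. He found two representatives of $m(10_{132})$ with maximal $\tb$, exactly one of which has vanishing characteristic algebra. Neither has a representation of any finite rank, so both abelianizations are zero and the conjecture is unaffected. To our knowledge Conjecture~\ref{conj:ng} has remained open.

In this paper we show that it fails, and that the failure persists in every rank. Let $\kk=\overline{\F}_2$, and let $t\in\A_\Lambda$ be the invertible generator associated to a base point. For $n\geq1$ we consider the affine variety
\[
X_n(\Lambda)=\{\rho\colon\A_\Lambda\to\Mat_n(\kk)\mid \rho\circ\partial=0,\ \det\rho(t)=1\},
\]
where $\rho$ ranges over unital algebra maps with no condition on gradings. The DGA with coefficients in $\F_2$ is obtained by setting $t=1$, so $X_1(\Lambda)$ is the variety of $\kk$-points of the abelianized characteristic algebra.

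\begin{thm}\label{thm:main}
For each $m\geq1$ there are smoothly isotopic Legendrian knots $\Lambda_0,\dots,\Lambda_m\subset\R^3$, with rotation number $0$ and maximal Thurston--Bennequin number $4m-1$, such that for all $n\geq1$ the variety $X_n(\Lambda_j)$ has exactly
\[
\binom{n+2}{2}^{m}-j\,n\,(n+1)^{m-1}
\]
irreducible components.
\end{thm}

For example, when $m=n=1$ the two varieties have three and two components. Taking a product with an affine space does not change the number of components, so we obtain the following.

\begin{cor}\label{cor:main}
Conjecture~\ref{conj:ng} is false. There is no uniform bound on the number of inequivalent abelianized characteristic algebras among the maximal $\tb$ representatives of a knot type.
\end{cor}

Counts of $2$-graded augmentations are also topological, with the HOMFLY-PT polynomial in place of the Kauffman polynomial \cite{Ru,HR}. For the corresponding varieties, our examples show that even connectedness depends on the Legendrian representative.

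\begin{thm}\label{thm:graded}
The variety of $2$-graded augmentations of $\Lambda_j$ over $\kk$, with $t=1$, has exactly $2^j$ connected components.
\end{thm}

\begin{rem}
Corollary~\ref{cor:main} also rules out the version of Conjecture~\ref{conj:ng} with coefficients in $\Z[t^{\pm1}]$, since an equivalence over that ring specializes to one over $\F_2$. Our ungraded argument does use the distinguished element $t$. We do not know whether the variety of all ungraded representations, with $\rho(t)$ unconstrained and then forgotten, is a topological invariant.
\end{rem}

\subsection{Geometric motivation}

Our starting point is the work of Chantraine, Ng, and Sivek \cite{CNS}. They treat representations of higher rank as geometric objects in their own right, and they compute the morphisms between them from a matrix formula, due to \cite{NRSSZ}, for the DGA of $k$ parallel copies of a Legendrian knot $J$. We use that formula to describe objects. It says that a rank $n$ representation of the $k$-copy is a representation of $J$ itself on a filtered complex of rank $kn$. Representations on complexes are mentioned in \cite[\S2.2]{CNS}, and their relation to augmentations of satellites was established in \cite{NR,LR}.

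If $J$ is stabilized then the complex must be acyclic, and $J$ imposes essentially no other condition. What is left is an acyclic filtered complex together with an automorphism, the monodromy along $J$. The filtration records the order in which the copies are stacked. A smooth isotopy can permute the copies at will, whereas Mishachev \cite{Mi} showed that a Legendrian isotopy in general cannot; see also \cite{DET}.

Take $k=4$ and $n=1$. An acyclic differential matches the four copies in one of the patterns
\[
(12)(34),\qquad (14)(23),\qquad (13)(24).
\]
Once the monodromy is included, the three patterns contribute equally to any point count. Geometrically they are not interchangeable, because the third is a degeneration of the other two. Now orient two copies in each direction and require the total monodromy to be $1$. This lowers the dimension of exactly one of the three pieces, namely the one which matches copies with equal orientations. For the orientations $(+,-,+,-)$ the smaller piece lies in the closure of the others, while for $(+,+,-,-)$ it is a component of its own.

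To obtain knots, we join the copies by bands that have no effect on representations other than to multiply the monodromies together. This step uses Sivek's method of tangle replacement \cite{S1}, and our band contains one of the zigzag half twists familiar from Legendrian twist knots \cite{ENV}.

\subsection{Organization}

Section~\ref{sec:variety} collects the facts we need about the DGA. In Section~\ref{sec:copy} we compute the representation varieties of $4$-copies of a stabilized knot and count their components. Section~\ref{sec:join} introduces the operation which turns these links into knots. The two theorems are proved in Section~\ref{sec:examples}.

\section{The representation variety of a Legendrian link}\label{sec:variety}

In this section we fix conventions. Varieties are reduced and defined over $\kk$, and they may be reducible. Two varieties are \emph{stably isomorphic} if they become isomorphic after each is multiplied by some affine space. Stable isomorphism preserves the numbers of irreducible and of connected components.

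\subsection{Definition and invariance}

Let $L$ be an oriented Legendrian link with at least one base point on each component. The algebra $\A_L$ is generated over $\F_2$ by the Reeb chords $c_1,\dots,c_p$ of $L$ and by elements $t_i^{\pm1}$ for the base points. The only relations are $t_it_i^{-1}=t_i^{-1}t_i=1$. We use the following standard properties; see \cite{Che}, \cite[\S2]{NR}, and \cite[\S2]{NRSSZ}.

\begin{enumerate}
\item[(A1)] The chords can be ordered so that $\partial c_\ell$ involves only $c_1,\dots,c_{\ell-1}$ and the $t_i^{\pm1}$. If $L$ is a stabilized knot, then $1\in\im\partial$.
\item[(A2)] A Legendrian isotopy changes the DGA by stabilizations and by isomorphisms which fix each $t_i$. A stabilization adjoins generators $a,a'$ with $\partial a=a'$.
\item[(A3)] Sliding base points along $L$, without passing them through each other, changes the DGA by an isomorphism which fixes each $t_i$. If several base points lie on an arc with no crossings, then the differential is obtained from the one for a single base point by substituting the ordered product of their generators.
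\item[(A4)] Reversing the orientation of a component with one base point changes the ungraded DGA by replacing its generator $t_i$ with $t_i^{-1}$.
\end{enumerate}

\begin{dfn}
The \emph{representation variety} $R_n(L)$ consists of the unital algebra maps $\rho\colon\A_L\to\Mat_n(\kk)$ with $\rho\circ\partial=0$. When $L$ has exactly one base point on each component, we set
\[
X_n(L)=\Big\{\rho\in R_n(L)\ \Big|\ \prod_i\det\rho(t_i)=1\Big\}.
\]
\end{dfn}

After a stabilization of the DGA, a representation must send $a'$ to zero and may send $a$ to any matrix. By (A2), the stable isomorphism class of $X_n(L)$ is therefore an invariant of oriented Legendrian isotopy.

\subsection{Simple fronts}\label{ssec:simple}

A front is \emph{simple} if all of its right cusps have the same $x$-coordinate. For such a front the DGA has the following description \cite[\S2]{Ng}. The chords are the crossings and the right cusps. The differential of a chord $c$ counts disks which extend to the left from $c$ and end at a left cusp. Each disk is bounded by two paths in the front that are monotone in $x$, and it may have convex corners at crossings. It contributes the word formed by these corners, read counterclockwise from $c$.

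The differential of a right cusp has an additional term $1$. We place base points at right cusps, and then this term becomes $t_i^{\pm1}$ according to the direction in which the cusp is traversed. We take the exponent to be $+1$ at cusps oriented downward. The opposite convention inverts every $t_i$ and gives the same $X_n(L)$.

Consider a generic vertical line to the left of all right cusps, and number the strands which meet it from top to bottom. For $i<j$, let $w_{ij}\in\A_L$ be the sum of the words of the half disks which extend to the left from the segment between strands $i$ and $j$. By \cite[\S2]{S1},
\begin{equation}\label{eq:halfdisk}
\partial w_{ij}=\sum_{i<l<j}w_{il}w_{lj}.
\end{equation}

\section{The representation variety of a \texorpdfstring{$4$}{4}-copy}\label{sec:copy}

Throughout this section $J$ is a fixed stabilized oriented Legendrian knot, with one base point and with chords $c_1,\dots,c_p$ ordered as in (A1). Its $4$-copy $J^{(4)}$ consists of four small translates of $J$ in the $z$ direction, numbered from top to bottom.

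An orientation of $J^{(4)}$ is recorded by signs $\epsilon=(\epsilon_1,\dots,\epsilon_4)$ comparing each copy with $J$. We call $(+,-,+,-)$ the \emph{alternating} orientation and $(+,+,-,-)$ the \emph{grouped} orientation. For $0\leq j\leq m$, let $L_j$ be the split union of $m$ links $J^{(4)}$, of which $j$ are alternating and $m-j$ are grouped. We will prove the following.

\begin{prop}\label{prop:count}
The variety $X_n(L_j)$ has $\binom{n+2}{2}^m-jn(n+1)^{m-1}$ irreducible components.
\end{prop}

\subsection{Reduction to acyclic complexes}

We begin with the formula for the $4$-copy, reduced modulo $2$.

\begin{prop}[{\cite[Proposition 4.14]{NRSSZ}; see also \cite[\S3]{CNS}}]\label{prop:copy}
Orient all four copies as $J$ is oriented. After a small Legendrian isotopy, the DGA of $J^{(4)}$ is generated by $t_1^{\pm1},\dots,t_4^{\pm1}$ and by the free entries of the following $4\times4$ matrices: arbitrary matrices $C_1,\dots,C_p$, a unipotent upper triangular matrix $U$, and a strictly upper triangular matrix $Y$. With $T=\operatorname{diag}(t_1,\dots,t_4)\,U$, the differential is given entrywise by
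\[
\partial Y=Y^2,\qquad \partial T=YT+TY,\qquad \partial C_\ell=\Phi(\partial c_\ell)+YC_\ell+C_\ell Y,
\]
where $\Phi$ is the algebra map on $\A_J$ with $\Phi(c_\ell)=C_\ell$ and $\Phi(t)=T$.
\end{prop}

A rank $n$ representation turns each of these matrices into an endomorphism of $V=(\kk^n)^4$, which we denote by the same letter. Let $F_i\subset V$ be the sum of the first $i$ summands, and let $P\subset\GL(V)$ be the group of block upper triangular matrices, which is the stabilizer of this flag. Define
\[
Z=\{(Y,T)\in\End V\times P\mid YF_i\subset F_{i-1}\text{ for all }i,\ \ker Y=\im Y,\ TY=YT\}.
\]
For an orientation $\epsilon$, set $\chi_\epsilon(T)=\prod_{i=1}^4\det(T_{ii})^{\epsilon_i}$, where the $T_{ii}$ are the diagonal blocks. If $\epsilon^1,\dots,\epsilon^m$ are the orientations occurring in $L_j$, we define
\[
W=\Big\{\big((Y_1,T_1),\dots,(Y_m,T_m)\big)\in Z^m\ \Big|\ \prod_{l=1}^m\chi_{\epsilon^l}(T_l)=1\Big\}.
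\]

\begin{lemma}\label{lem:bundle}
The varieties $X_n(L_j)$ and $W$ have the same number of irreducible components.
\end{lemma}

\begin{proof}
We claim that $\rho\mapsto(Y,T)$ defines a map $R_n(J^{(4)})\to Z$ which is a composition of Zariski locally trivial bundles with affine spaces as fibers.

Given $Y$ with $Y^2=0$, the map $\delta(C)=YC+CY$ is a derivation of $\End V$ with $\delta^2=0$. By Proposition~\ref{prop:copy}, the remaining equations for a representation are
\[
\delta T=0,\qquad \delta C_\ell=\Phi(\partial c_\ell)\quad(1\leq\ell\leq p).
\]
They say that $\Phi\colon(\A_J,\partial)\to(\End V,\delta)$ is a chain map. As $J$ is stabilized, (A1) gives an $H$ with $YH+HY=1$. Thus $\ker Y=\im Y$, and $(Y,T)\in Z$.

Conversely, at every point of $Z$ there is such an $H$, and any $C\in\ker\delta$ equals $\delta(HC)$. So $\ker\delta=\im\delta$. In particular $\delta$ has constant rank, and its kernel is a vector bundle over $Z$.

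Let $Z^{(\ell)}$ be the variety of tuples $(Y,T,C_1,\dots,C_\ell)$ with $(Y,T)\in Z$ which satisfy the equations for $C_1,\dots,C_\ell$. At a point of $Z^{(\ell-1)}$, the map $\Phi$ is a chain map on the subalgebra generated by $t^{\pm1},c_1,\dots,c_{\ell-1}$. This subalgebra contains the cycle $\partial c_\ell$, so $\Phi(\partial c_\ell)\in\ker\delta=\im\delta$. Hence $Z^{(\ell)}\to Z^{(\ell-1)}$ is a torsor for the vector bundle $\ker\delta$, which proves the claim.

If the $m$ pieces of $L_j$ are drawn side by side, then $R_n(L_j)$ is the product of their representation varieties. By (A4), $X_n(L_j)$ is the preimage of $W\subset Z^m$. A locally trivial bundle with irreducible fibers induces a bijection on irreducible components, and the lemma follows.
\end{proof}

\subsection{A stratification of \texorpdfstring{$Z$}{Z}}

We use Barannikov's normal form \cite{Bar}. It states that a strictly upper triangular matrix $Y$ with $\ker Y=\im Y$ can be conjugated, by an upper triangular matrix, to one for which the standard basis splits into pairs $\{v,Yv\}$.

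For $(Y,T)\in Z$, the two members of a pair lie in different blocks of $V$. Let $\mu_{ij}=\mu_{ji}$ be the number of pairs joining blocks $i$ and $j$. The four equations $\sum_{j\neq i}\mu_{ij}=n$ are equivalent to
\[
\mu_{12}=\mu_{34}=\alpha,\qquad \mu_{14}=\mu_{23}=\beta,\qquad \mu_{13}=\mu_{24}=\gamma,\qquad \alpha+\beta+\gamma=n.
\]
The numbers $\alpha=\rank Y_{12}$ and $\beta=\rank Y_{23}$ are invariant under conjugation by $P$. So the $P$-orbits of the matrices $Y$ are indexed by the $\binom{n+2}{2}$ triples $s=(\alpha,\beta,\gamma)$ of nonnegative integers with sum $n$. Let $Z_s\subset Z$ be the locally closed subset lying over the orbit with index $s$.

\begin{lemma}\label{lem:stabilizer}
Let $Y$ be in normal form with index $s$, and let $G_Y\subset P$ be its stabilizer.
\begin{enumerate}
\item The group $G_Y$ is a semidirect product of $\prod_{i<j}\GL_{\mu_{ij}}(\kk)$ with a normal subgroup which is an affine space.
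\item If $T\in G_Y$ projects to $(g_{ij})_{i<j}$, and we write $g_{ji}=g_{ij}$, then the characteristic polynomial of $T_{ii}$ is the product of those of the $g_{ij}$ with $j\neq i$.
\item The stratum $Z_s$ is irreducible of dimension $\dim P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_Y$ is the group of units of the endomorphism algebra $E$ of the filtered complex $(V,F,Y)$. This complex is $\bigoplus_{i<j}M_{ij}\otimes\kk^{\mu_{ij}}$, where $M_{ij}$ is spanned by a single pair joining blocks $i$ and $j$. The $M_{ij}$ are pairwise nonisomorphic, and each has the local endomorphism algebra $\kk[Y]/(Y^2)$. It follows that
\[
E=\Big(\prod_{i<j}\Mat_{\mu_{ij}}(\kk)\Big)\oplus\rad E.
\]
This gives (1), with normal subgroup $1+\rad E$.

The radical acts by zero on the composition factors of the $E$-module $F_i/F_{i-1}$. To prove (2) we may therefore assume that $T$ lies in the first summand of $E$, and then $T_{ii}=\bigoplus_{j\neq i}g_{ij}$.

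Finally, $Z_s$ is the image of the irreducible variety $P\times G_Y$ under simultaneous conjugation. It maps onto the orbit of $Y$ with fibers isomorphic to $G_Y$, so its dimension is $\dim P$.
\end{proof}

Now fix one of our two orientations. The \emph{defect} $\nu$ of $s$ is the number of pairs joining the two positively oriented blocks. Thus $\nu=\gamma$ in the alternating case, where we put $(g^+,g^-)=(g_{13},g_{24})$, and $\nu=\alpha$ in the grouped case, where we put $(g^+,g^-)=(g_{12},g_{34})$. In either case there are $n+1$ strata of defect $0$ and $n$ strata of defect $1$.

Let $p^\pm(\lambda)=\prod_{\epsilon_i=\pm}\det(\lambda-T_{ii})$. The coefficients of these polynomials are conjugation invariant regular functions on $Z$. By Lemma~\ref{lem:stabilizer}(2),
\begin{equation}\label{eq:chi}
\frac{p^+(\lambda)}{p^-(\lambda)}=\left(\frac{\det(\lambda-g^+)}{\det(\lambda-g^-)}\right)^2,
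\qquad
\chi_\epsilon(T)=\left(\frac{\det g^+}{\det g^-}\right)^2.
\end{equation}
In particular, $p^+=p^-$ and $\chi_\epsilon=1$ on every stratum of defect $0$.

For a tuple $\mathbf s=(s_1,\dots,s_m)$, let $W_{\mathbf s}=W\cap(Z_{s_1}\times\dots\times Z_{s_m})$. The defect of $\mathbf s$ is the sum of the defects of the $s_l$ with respect to the orientations $\epsilon^l$.

\begin{lemma}\label{lem:pieces}
Each $W_{\mathbf s}$ is nonempty and irreducible. Its dimension is $m\dim P$ if $\mathbf s$ has defect $0$, and $m\dim P-1$ otherwise.
\end{lemma}

\begin{proof}
In defect $0$ we have $W_{\mathbf s}=\prod_lZ_{s_l}$, and Lemma~\ref{lem:stabilizer}(3) applies.

Suppose that the defect is positive, and fix normal forms $Y_1,\dots,Y_m$. Since $\kk$ has characteristic $2$, equation \eqref{eq:chi} shows that $W$ meets $\prod_lG_{Y_l}$ in the set $Q$ defined by
\[
\prod_l\det g_l^+=\prod_l\det g_l^-.
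\]
This prescribes the determinant of one nonempty matrix $g^+_l$ in terms of the other matrices. By Lemma~\ref{lem:stabilizer}(1), $Q$ is isomorphic to a product of a special linear group, general linear groups, and an affine space. So $W_{\mathbf s}$, which is the image of $P^m\times Q$, is nonempty and irreducible. It is the zero set of a nonzero function on $\prod_lZ_{s_l}$, so it has codimension one there.
\end{proof}

\subsection{A degeneration}

The next lemma is the source of the difference between the two orientations.

\begin{lemma}\label{lem:degenerate}
Let $\epsilon$ be the alternating orientation and let $\alpha+\beta=n-1$. Then $Z_{(\alpha,\beta,1)}\cap\{\chi_\epsilon=1\}$ lies in the closure of $Z_{(\alpha,\beta+1,0)}$.
\end{lemma}

\begin{proof}
First let $n=1$. Up to conjugation, a point of $Z_{(0,0,1)}$ with $\chi_\epsilon=1$ can be written in $2\times2$ blocks as
\[
Y=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
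T=\begin{pmatrix}A&B\\0&A\end{pmatrix},\qquad\text{where }
A=\begin{pmatrix}a&x\\0&a\end{pmatrix}.
\]
For $h\in\kk$, put
\[
G_h=\begin{pmatrix}1&0\\h&1\end{pmatrix},\qquad
A_h=\begin{pmatrix}a&x\\0&a+hx\end{pmatrix},\qquad
A'_h=\begin{pmatrix}a+hx&x\\0&a\end{pmatrix}.
\]
Multiplying out gives $A_hG_h=G_hA_h'$. Hence, whenever $a+hx\neq0$, the pair
\begin{equation}\label{eq:family}
Y_h=\begin{pmatrix}0&G_h\\0&0\end{pmatrix},\qquad
T_h=\begin{pmatrix}A_h&B\\0&A'_h\end{pmatrix}
\end{equation}
is a point of $Z$. The $(2,3)$ entry of $Y_h$ is $h$. So this point lies in $Z_{(0,1,0)}$ for $h\neq0$, and it equals $(Y,T)$ for $h=0$.

For general $n$, the set in question is irreducible by the case $m=1$ of Lemma~\ref{lem:pieces}. On this set $g_{13}$ and $g_{24}$ are equal to the same scalar $a$. It suffices to treat the dense subset where $a$ is not an eigenvalue of any other $g_{ij}$.

The projection onto the generalized $a$-eigenspace $V'$ of $T$ is a polynomial in $T$. It therefore lies in the algebra $E$ from the proof of Lemma~\ref{lem:stabilizer}, and it splits $V=V'\oplus V''$ compatibly with the flag, $Y$, and $T$. Its image in $E/\rad E$ is the identity in the factors $13$ and $24$ and zero in the others. Idempotents which agree modulo the radical are conjugate, so $V'\cong M_{13}\oplus M_{24}$. We now use the family \eqref{eq:family} on $V'$ and leave $V''$ unchanged.
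\end{proof}

\subsection{Counting components}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By Lemma~\ref{lem:bundle} it is enough to count the components of $W$. This variety is the disjoint union of the $\binom{n+2}{2}^m$ irreducible locally closed sets $W_{\mathbf s}$. Their closures are distinct, and the components of $W$ are the maximal ones. By Lemma~\ref{lem:pieces}, each piece of defect $0$ gives a component. A piece of positive defect gives a component unless it lies in the closure of a piece of defect $0$. There are three cases.

Suppose first that $\mathbf s$ has defect at least $2$, and choose $a\in\kk\smallsetminus\{0,1\}$. Take the matrices $g_l^+$ to be diagonal, with diagonal entries $a,a^{-1},1,\dots,1$ when listed over all $l$, and take every other $g_{ij}$ to be the identity. This gives a point of $W_{\mathbf s}$ at which $p^+\neq p^-$ in some factor. On the closure of a piece of defect $0$ we have $p^+=p^-$ in every factor. So $W_{\mathbf s}$ gives a component.

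Suppose next that $\mathbf s$ has defect $1$, and that the defect occurs in a grouped factor. In that factor the block $Y_{12}$ is nonzero on $W_{\mathbf s}$, and it vanishes on every piece of defect $0$. Again $W_{\mathbf s}$ gives a component.

Suppose finally that $\mathbf s$ has defect $1$, and that the defect occurs in an alternating factor. Then $W_{\mathbf s}$ is the product of the set in Lemma~\ref{lem:degenerate} with $m-1$ strata of defect $0$. By that lemma it does not give a component.

A tuple of the last kind is specified by one of the $j$ alternating factors, one of the $n$ strata of defect $1$ in that factor, and one of the $n+1$ strata of defect $0$ in each of the others. There are $jn(n+1)^{m-1}$ such tuples.
\end{proof}

\begin{rem}
This is consistent with the counting results of \cite{HR}. Take $m=n=1$ and let $q$ be a power of $2$. By the orbit--stabilizer theorem, each $Z_s$ has $|P(\F_q)|$ points over $\F_q$. So $W$ has $\big(2+\frac1{q-1}\big)|P(\F_q)|$ points for either orientation.
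\end{rem}

\section{From links to knots}\label{sec:join}

In this section we describe a way to merge the components of a link which preserves $X_n$ up to stable isomorphism. We then show that it can be applied to smoothly isotopic links so as to produce smoothly isotopic knots.

\subsection{Joining at a site}

A \emph{site} in the front of an oriented Legendrian link is a rectangle which meets the front in two downward right cusps, one above the other, as on the left of Figure~\ref{fig:site}. To \emph{join} at the site is to replace its contents with the tangle on the right. The new tangle connects strand $1$ to strand $4$ and strand $3$ to strand $2$, consistently with the orientations.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.62,yscale=0.52,thick]
\begin{scope}
\draw (0,5) -- (2,5) to[out=0,in=180] (4,4.5);
\draw (0,4) -- (2,4) to[out=0,in=180] (4,4.5);
\draw (0,1) -- (2,1) to[out=0,in=180] (4,0.5);
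\draw (0,0) -- (2,0) to[out=0,in=180] (4,0.5);
\draw[->] (0.4,5) -- (1,5);
\draw[->] (0.4,1) -- (1,1);
\node[left] at (0,5) {$1$}; \node[left] at (0,4) {$2$};
\node[left] at (0,1) {$3$}; \node[left] at (0,0) {$4$};
\end{scope}
\draw[->] (5.3,2.5) -- (7,2.5);
\begin{scope}[xshift=9cm]
\draw (0,5) -- (4.5,5) to[out=0,in=180] (6.5,4.5);
\draw (0,4) -- (2.5,4) to[out=0,in=180] (4.5,3) to[out=0,in=180] (6.5,2.5);
\draw (0.6,2.5) to[out=0,in=180] (2.5,3) to[out=0,in=180] (4.5,4) to[out=0,in=180] (6.5,4.5);
\draw (0.6,2.5) to[out=0,in=180] (2.5,2) to[out=0,in=180] (4.5,1) to[out=0,in=180] (6.5,0.5);
\draw (0,1) -- (2.5,1) to[out=0,in=180] (4.5,2) to[out=0,in=180] (6.5,2.5);
\draw (0,0) -- (4.5,0) to[out=0,in=180] (6.5,0.5);
\draw[->] (0.4,5) -- (1,5);
\draw[->] (0.4,1) -- (1,1);
\node[left] at (0,5) {$1$}; \node[left] at (0,4) {$2$};
\node[left] at (0,1) {$3$}; \node[left] at (0,0) {$4$};
\node at (3.5,4.25) {$e$}; \node at (3.5,0.65) {$f$};
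\node[right] at (6.5,4.5) {$b_1$};
\node[right] at (6.5,2.5) {$b_2$};
\node[right] at (6.5,0.5) {$b_3$};
\end{scope}
\end{tikzpicture}
\caption{A site, and the result of joining at it.}
\label{fig:site}
\end{figure}

Joining adds two positive crossings and one right cusp, so it raises $\tb$ by $1$. It replaces two downward cusps with three downward cusps and one upward cusp, so it preserves the total rotation number.

Let $L$ have components $K_0,\dots,K_N$. A \emph{system of sites} for $L$ consists of $N$ disjoint sites, where the $i$th site has its upper cusp on $K_i$ and its lower cusp on $K_0$. Joining at all of them produces a knot.

\begin{prop}\label{prop:join}
Let $\Lambda$ be the knot obtained from $L$ by joining at a system of sites. Then $X_n(\Lambda)$ and $X_n(L)$ are stably isomorphic for all $n$.
\end{prop}

\begin{proof}
After a Reidemeister I move, we may assume that $K_0$ has a right cusp outside the sites. Pull each site to the far right as a thin bundle of four strands, passing any strand in its way across it by Reidemeister II and III moves. Do the same with the other right cusps. This can be done simultaneously for $L$ and $\Lambda$. We may thus assume that both fronts are simple, and that there is a vertical line with nothing to its right except the sites and the other right cusps.

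Give both fronts a base point $t$ at a right cusp of $K_0$ outside the sites. Give $L$ further base points $u_i$ and $v_i$ at the upper and lower cusps of the $i$th site. Then $t^{\pm1}$ and the chords outside the sites generate a common sub-DGA $\mathcal B$ of $\A_L$ and $\A_\Lambda$.

Consider the $i$th site. Number its strands as in Figure~\ref{fig:site}, and let $w_{12},w_{13},w_{23},w_{34}\in\mathcal B$ be the half disk sums of Section~\ref{ssec:simple}. In $\A_L$, the two cusps have differentials $u_i+w_{12}$ and $v_i+w_{34}$. In $\A_\Lambda$ we have
\begin{gather*}
\partial e=\partial f=0,\\
\partial b_1=1+w_{12}e,\qquad \partial b_2=1+w_{23}+ef,\qquad \partial b_3=1+fw_{34}.
\end{gather*}
Indeed, a disk from one of these chords either leaves the site between two numbered strands, or has both of its boundary paths end at the new left cusp. The only disk of the second kind gives the term $ef$.

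Let $\rho$ be a rank $n$ representation of $\mathcal B$. A square matrix with a one-sided inverse is invertible. So the equations from $b_1$ and $b_3$ can be solved exactly when $\rho(w_{12})$ and $\rho(w_{34})$ are invertible, and then $\rho(e)$ and $\rho(f)$ must be their inverses. In that case \eqref{eq:halfdisk} gives
\[
\rho(w_{12})\rho(w_{23})=\rho(\partial w_{13})=0,
\]
so that $\rho(w_{23})=0$. The equation from $b_2$ now reduces to $\rho(w_{34})\rho(w_{12})=1$.

For $L$, the equations at the site are $\rho(u_i)=\rho(w_{12})$ and $\rho(v_i)=\rho(w_{34})$. In both links the values of $\rho$ on the right cusps are arbitrary. Hence $R_n(\Lambda)$ is the product of an affine space with
\[
R'=\{\rho\in R_n(L)\mid \rho(v_i)\rho(u_i)=1\text{ for }1\leq i\leq N\},
\]
and this identification preserves $\rho(t)$.

By (A3), we may slide the base points $t,v_1,\dots,v_N$ together along $K_0$. A point of $R'$ is then given by the following data: a representation of $L$ with one base point on each component, whose generators we call $u_0,u_1,\dots,u_N$; and invertible matrices $\rho(t)$ and $\rho(v_i)=\rho(u_i)^{-1}$ whose product, in a fixed order, is $\rho(u_0)$. The representation determines these matrices uniquely, and
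\[
\det\rho(t)=\prod_{i=0}^N\det\rho(u_i).
\]
The locus $\det\rho(t)=1$ in $R'$ is therefore isomorphic to $X_n(L)$.
\end{proof}

\subsection{Controlling the smooth type}

Proposition~\ref{prop:join} holds for every system of sites, and there is enough freedom in choosing them to follow a smooth isotopy.

\begin{prop}\label{prop:smooth}
Let $L_0,\dots,L_m$ be oriented Legendrian links which are smoothly isotopic as oriented links. After a Legendrian isotopy, each $L_j$ has a system of sites such that the resulting $m+1$ knots are smoothly isotopic.
\end{prop}

\begin{proof}
Label the components of each link $K_0,\dots,K_N$, compatibly with the smooth isotopies. Using Reidemeister I moves, give each link downward right cusps $p_i\in K_i$ for $1\leq i\leq N$, and downward right cusps $q_1,\dots,q_N$ in this cyclic order on $K_0$. We arrange that near all of these points the fronts are translates of one standard horizontal cusp. By isotopy extension, there are orientation preserving diffeomorphisms $\varphi_j$ of $\R^3$ which carry $L_0$ to $L_j$, and which near each $p_i$ and $q_i$ are the translations to the corresponding points of $L_j$. We take $\varphi_0$ to be the identity.

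Choose disjoint smooth arcs $a_1,\dots,a_N$ as follows. The arc $a_i$ begins at $p_i\in L_0$ and is otherwise disjoint from $L_0$. It ends just above $q_i$, inside a ball about $q_i$ on which every $\varphi_j$ is a translation. Near both ends it runs parallel to the $x$-axis, in the positive direction.

For each $j$, we can isotope the arcs $\varphi_j(a_i)$ so that their interiors do not project onto the short vertical segments in the $xz$-plane between the points $q_i$ and the ends of the arcs. Indeed, a strand which does so generically has $y\neq0$ there, and it can be slid off vertically. By Legendrian approximation, a further $C^0$-small isotopy makes the arcs Legendrian. These isotopies are fixed near the ends and keep the arcs disjoint from one another and from the rest of $L_j$. Call the resulting Legendrian arcs $a_i^j$. After adjusting the $\varphi_j$, we may assume that $\varphi_j(a_i^0)=a_i^j$.

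Each $a_i^j$ has a contact framing, given by $\partial_z$. Transport these framings to $a_i^0$ by the maps $\varphi_j^{-1}$. They agree near the ends, so they differ by integers. Adding a zigzag to a Legendrian arc lowers its contact framing by one and preserves its smooth isotopy class. After adding zigzags to the arcs, including those for $j=0$ if necessary, we may therefore assume that each $\varphi_j$ preserves the framings.

Now pull the cusp $p_i$ of $L_j$ along $a_i^j$. In other words, replace it with two copies of $a_i^j$, slightly displaced in the $z$ direction and joined by a downward right cusp at the far end. This does not change the Legendrian isotopy class of $L_j$, as one sees by gradually shortening the arc. The new cusp and $q_i$ form a site, and together these sites form a system.

The two new strands bound a thin strip which follows $a_i^j$ with its contact framing. As $\varphi_j$ matches the framed arcs, it can be adjusted to match the strips while remaining a translation near their ends. It then carries the modified $L_0$ to the modified $L_j$, and it is a translation on a ball containing the two cusps of each site. As a smooth operation, joining is a fixed tangle replacement inside these balls. So the resulting knots are related by orientation preserving diffeomorphisms of $\R^3$, and they are smoothly isotopic.
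\end{proof}

\section{Construction of the examples}\label{sec:examples}

We now apply Section~\ref{sec:join} to the links of Section~\ref{sec:copy}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a tubular neighborhood $S^1\times D^2$ of $J$, trivialized by the contact framing, the link $J^{(4)}$ is the product of $S^1$ with four points. An isotopy of $D^2$ which exchanges the second and third points carries the alternating orientation to the grouped one. Hence the links $L_0,\dots,L_m$ of Section~\ref{sec:copy} are smoothly isotopic as oriented links. Let $\Lambda_0,\dots,\Lambda_m$ be the smoothly isotopic knots provided by Proposition~\ref{prop:smooth}.

With orientation $\epsilon$, the link $J^{(4)}$ has total Thurston--Bennequin number $(\sum_i\epsilon_i)^2\tb(J)$ and total rotation number $(\sum_i\epsilon_i)\rot(J)$. Both vanish for our two orientations. Since $\Lambda_j$ is obtained by joining at $4m-1$ sites, we have $\tb(\Lambda_j)=4m-1$ and $\rot(\Lambda_j)=0$.

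Propositions~\ref{prop:count} and~\ref{prop:join} give the stated number of irreducible components of $X_n(\Lambda_j)$. In particular $X_1(\Lambda_j)$ is nonempty. Any of its points is defined over some finite field $\F_{2^d}\subset\Mat_d(\F_2)$, so the DGA of $\Lambda_j$ has an ungraded finite-dimensional representation over $\F_2$. By \cite[Theorem~1.2]{NR}, a Legendrian knot with such a representation maximizes $\tb$ in its smooth type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
The DGA of an oriented link has a $\Z/2$ grading in which a chord is even exactly when it is a positive crossing of the Lagrangian projection. An augmentation is $2$-graded if it vanishes on odd chords. The equivalences in (A2) and (A3) respect this grading. In the proof of Proposition~\ref{prop:join}, the crossings $e$ and $f$ are even, and the odd generators at the sites are the right cusps, which only contribute affine factors. That proof therefore applies to $2$-graded augmentations, and we may replace $\Lambda_j$ with $L_j$.

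Take $n=1$, and grade $V=\kk^4$ by the signs $\epsilon_i$. When all four copies are oriented as $J$ is, the chords in $Y$ are odd, those in $U$ are even, and those in $C_\ell$ have the parity of $c_\ell$ \cite[Proposition~4.14]{NRSSZ}. Passing to the orientation $\epsilon$ changes the parity of exactly those chords which join oppositely oriented copies. So an augmentation is $2$-graded if and only if, as endomorphisms of $V$, the matrix $Y$ is odd, $T$ is even, and $C_\ell$ has the parity of $c_\ell$.

The proof of Lemma~\ref{lem:bundle} now applies with the homogeneous summands of $\ker\delta$ in place of $\ker\delta$. It reduces us to counting the connected components of a product of $m$ varieties
\[
Z^\epsilon=\{(Y,T)\in Z\mid Y\text{ is odd and }T\text{ is even}\}.
\]
There is no further equation, since an odd differential has defect $0$ and hence $\chi_\epsilon=1$. The normal form of an odd differential is reached by an even change of basis, and its even stabilizer is the group of units of an algebra. As in Lemma~\ref{lem:stabilizer}(3), it follows that $Z^\epsilon$ meets each of the two strata of defect $0$ in a nonempty irreducible set.

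In the alternating case these strata are $Z_{(1,0,0)}$ and $Z_{(0,1,0)}$. Within $Z^\epsilon$ they are cut out by $Y_{23}=0$ and by $Y_{12}=0$, respectively. Both are closed, so $Z^\epsilon$ has two connected components.

In the grouped case the strata are $Z_{(0,1,0)}$ and $Z_{(0,0,1)}$. The family \eqref{eq:family} with $B=0$ lies in $Z^\epsilon$ and meets both, so $Z^\epsilon$ is connected. Since $L_j$ has $j$ alternating factors, the product has $2^j$ connected components.
\end{proof}

\begin{thebibliography}{NRSSZ}

\bibitem[Bar]{Bar} S.~Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem[CNS]{CNS} B.~Chantraine, L.~Ng, and S.~Sivek, \emph{Representations, sheaves, and Legendrian $(2,m)$ torus links}, J. Lond. Math. Soc. \textbf{100} (2019); arXiv:1805.03603.

\bibitem[Che]{Che} Yu.~Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. \textbf{150} (2002), 441--483.

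\bibitem[DET]{DET} J.~Dalton, J.~Etnyre, and L.~Traynor, \emph{Legendrian torus and cable links}, J. Symplectic Geom. \textbf{22} (2024).

\bibitem[Eli]{Eli} Ya.~Eliashberg, \emph{Invariants in contact topology}, Proceedings of the International Congress of Mathematicians (Berlin, 1998), Vol.~II, 327--338.

\bibitem[EN]{EN} J.~Etnyre and L.~Ng, \emph{Legendrian contact homology in $\R^3$}, arXiv:1811.10966.

\bibitem[ENV]{ENV} J.~Etnyre, L.~Ng, and V.~V\'ertesi, \emph{Legendrian and transverse twist knots}, J. Eur. Math. Soc. \textbf{15} (2013), 969--995.

\bibitem[Fu]{Fu} D.~Fuchs, \emph{Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations}, J. Geom. Phys. \textbf{47} (2003), 43--65.

\bibitem[FI]{FI} D.~Fuchs and T.~Ishkhanov, \emph{Invariants of Legendrian knots and decompositions of front diagrams}, Mosc. Math. J. \textbf{4} (2004), 707--717.

\bibitem[HR]{HR} M.~B. Henry and D.~Rutherford, \emph{Ruling polynomials and augmentations over finite fields}, J. Topol. \textbf{8} (2015), 1--37.

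\bibitem[LR]{LR} C.~Leverson and D.~Rutherford, \emph{Satellite ruling polynomials, DGA representations, and the colored HOMFLY-PT polynomial}, Quantum Topol. \textbf{11} (2020), 55--118.

\bibitem[Mi]{Mi} K.~Mishachev, \emph{The $N$-copy of a topologically trivial Legendrian knot}, J. Symplectic Geom. \textbf{1} (2003), 659--682.

\bibitem[MR]{MR} J.~Murray and D.~Rutherford, \emph{Legendrian DGA representations and the colored Kauffman polynomial}, SIGMA \textbf{16} (2020).

\bibitem[Ng]{Ng} L.~Ng, \emph{Computable Legendrian invariants}, Topology \textbf{42} (2003), 55--82.

\bibitem[NR]{NR} L.~Ng and D.~Rutherford, \emph{Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol. \textbf{13} (2013); arXiv:1206.2259.

\bibitem[NRSSZ]{NRSSZ} L.~Ng, D.~Rutherford, V.~Shende, S.~Sivek, and E.~Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. \textbf{24} (2020), 2149--2286.

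\bibitem[Ru]{Ru} D.~Rutherford, \emph{The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006), Art. ID 78591.

\bibitem[Sa]{Sa} J.~Sabloff, \emph{Augmentations and rulings of Legendrian knots}, Int. Math. Res. Not. (2005), 1157--1180.

\bibitem[S1]{S1} S.~Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol. \textbf{4} (2011), 73--104.

\bibitem[S2]{S2} S.~Sivek, \emph{The contact homology of Legendrian knots with maximal Thurston--Bennequin invariant}, J. Symplectic Geom. \textbf{11} (2013); arXiv:1012.5038.

\end{thebibliography}

\end{document}
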